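# Nondeterministic scattered orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the lexicographic orderings of scattered languages generated by nondeterministic grammars. We construct a scattered linear one-counter language of Hausdorff rank 2 whose ordering has an undecidable first-order theory. Hence there is a scattered context-free ordering that is not the ordering of any deterministic context-free language, nor the frontier of any higher-order recursion scheme. This answers a question of Ésik and Iván, and rank 2 is the least possible. We also show that well-orderedness is undecidable for indexed languages, and that scatteredness is undecidable for grammars of order 3.

## 1 Introduction

A language over a linearly ordered alphabet is linearly ordered by the lexicographic order $<_{\mathrm{lex}}$. For scattered languages, deterministic and nondeterministic context-free grammars look alike in several respects. In both cases the Hausdorff rank is less than $\omega^\omega$, and the ordinals that occur are those below $\omega^{\omega^\omega}$, cf. [3, 9]. In both cases well-orderedness and scatteredness are decidable [8].

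Ésik and Iván [9] asked whether there is a context-free ordering, and in particular a scattered one, that is not isomorphic to the ordering of a deterministic context-free language. Carayol and Ésik [6] settled the unrestricted question by exhibiting a context-free ordering with an undecidable first-order theory. Kuske [15] obtained such an ordering from a one-counter language. To our knowledge, the scattered case has remained open. Isomorphism of scattered context-free orderings of rank 2 is known to be undecidable [11], but this does not in itself separate the two classes.

We settle the scattered case. We show that every computable $\omega$-word is first-order interpretable in the ordering of a scattered linear one-counter language of rank 2. One fixed ordering of this kind therefore has an undecidable first-order theory, and it lies outside every level of the deterministic hierarchy. No such example has smaller rank.

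We then turn to grammars of higher order. For deterministic recursion schemes of any order, well-orderedness and scatteredness are decidable by Ong's theorem [17]. We show that for nondeterministic grammars, well-orderedness is undecidable at order 2, even for languages of rank 1, and that scatteredness is undecidable at order 3. Thus the decidability of well-orderedness proved in [8] stops exactly at the context-free level. Ésik and Iván also conjectured that the bounds of [5] on the ranks and ordinals of deterministic schemes hold for nondeterministic grammars of the same order. We neither prove nor refute that conjecture here.

Two ideas are borrowed. In Section 4, faulty runs of a counter machine are detected by an automaton with additive weights. This goes back to Krob [13] and to Almagor, Boker and Kupferman [1], and Kuske [14] applied it to tree-automatic orderings. In Section 6 we use a product that vanishes once a counter reaches a given value, as in [2, 4]. We represent it by a pair of Church numerals, as Xiao and Sun do in [19].

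## 2 Linear orderings

All orderings are countable. We write $\omega$, $\omega^*$ and $\zeta$ for the order types of the nonnegative integers, the negative integers and all integers. A natural number $k$ also denotes the order type with $k$ elements. An ordering is *scattered* if no dense ordering embeds into it.

We use the rank of [9]. The class $H_0$ contains the finite orderings. For $\alpha>0$, the class $H_\alpha$ contains the finite sums of orderings $\sum_{i\in\mathbb Z}P_i$ with each $P_i$ in $\bigcup_{\beta<\alpha}H_\beta$. The *rank* of a scattered ordering is the least $\alpha$ such that it belongs to $H_\alpha$.

**Fact 1** *The orderings of rank at most 1 are the finite sums of copies of $1$, $\omega$ and $\omega^*$. An $\omega$-indexed sum of orderings of rank 1 has rank 2.*

**Fact 2** *An ordering that is a finite union of well-orderings of rank at most 1 is a well-ordering of rank at most 1.*

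The first sentence of Fact 1 is immediate from the definition. The rest follows from Facts 2 and 3 and Corollary 6 of [9].

### 2.1 Lexicographic orderings

We write $u<_{\mathrm{pr}}v$ if $u$ is a proper prefix of $v$. We write $u<_{\mathrm{lex}}v$ if $u<_{\mathrm{pr}}v$, or if $u$ has the smaller letter at the first position where the two words differ. The order type and rank of a language are those of its lexicographic ordering.

If no word of $H$ is a proper prefix of another, then $\bigcup_{h\in H}hL_h$ is isomorphic to the ordered sum $\sum_{h\in H}L_h$. In particular, when $0<1$, the language $\bigcup_{n\ge0}1^n0L_n$ is isomorphic to $L_0+L_1+\cdots$.

We use whatever alphabets are convenient. Replacing the letters by binary words of equal length, in the same order, preserves order types and all the language classes considered below.

### 2.2 Grammars of higher order

Types are built from a base type $o$ of order 0. The order of $\tau_1\to\cdots\to\tau_r\to o$ is one more than the largest order of a $\tau_i$. Letters have type $o\to o$, and there is an end marker $\dashv$ of type $o$.

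A *grammar* has finitely many typed nonterminals and finitely many rules $A\,x_1\cdots x_r\to t$, where $t$ is an applicative term of type $o$. A nonterminal may have several rules. The grammar generates $a_1\cdots a_n$ if outermost rewriting leads from the start symbol to $a_1(\cdots(a_n\dashv)\cdots)$. Its *order* is the largest order of a nonterminal.

All our grammars are *safe*. This means that the arguments in each type are listed by nonincreasing order, and that no term in argument position contains a variable of smaller order than the term itself. Safe grammars give the OI hierarchy of [7]. Order 1 corresponds to the context-free languages and order 2 to the indexed languages, cf. [10].

## 3 Counter machines

A *counter machine* $M$ has counters $c_1,\dots,c_k$ holding natural numbers, and finitely many labelled instructions of the following forms:

- increment $c_j$ and go to $\ell$;
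- if $c_j=0$ go to $\ell$, otherwise decrement $c_j$ and go to $\ell'$;
- print the bit $b$ and go to $\ell$;
- stop.

On input $n$ it starts with $c_1=n$ and all other counters zero. Counter machines effectively simulate Turing machines [16].

We add an auxiliary counter $c_0$ and describe runs by words over
$$\Delta=\{+_j,\ -_j,\ ?_j : 0\le j\le k\}\cup\{\langle0\rangle,\langle1\rangle\}.$$
For $u\in\Delta^*$, let $c_j(u)\in\mathbb Z$ be the number of letters $+_j$ in $u$ minus the number of letters $-_j$. A *test* of $w$ is a prefix of the form $u\,?_j$, and its *value* is $c_j(u)$. A word is *valid* if all its tests have value 0. Note that the definition does not require the counters to stay nonnegative.

**Proposition 3** *From $M$ one can construct a regular language $R\subseteq\Delta^*\{\langle0\rangle,\langle1\rangle\}$ with the following property. For each $n$, the valid words of $(+_1)^nR$ form a finite or infinite chain $w_0<_{\mathrm{pr}}w_1<_{\mathrm{pr}}\cdots$, with one word for each bit that $M$ prints on input $n$. If these bits are $b_0,b_1,\dots$, then $w_i$ ends with $\langle b_i\rangle$.*

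**Proof.** Form a graph on the instruction labels whose edges carry regular languages. An increment gives an edge carrying $+_j$, and a print instruction gives an edge carrying $\langle b\rangle$. A conditional instruction gives an edge to $\ell$ carrying $?_j$, and an edge to $\ell'$ carrying
$$-_j\,(-_j\,+_0)^*\;?_j\,(+_j\,-_0)^*\;?_0 .$$
Let $R$ consist of the words read along paths that start at the initial label and end with a print edge.

Suppose that $u$ is valid, $c_0(u)=0$ and $c_j(u)=c\ge0$. Then $u\,?_j$ is valid iff $c=0$. The word
$$u\,-_j\,(-_j\,+_0)^r\;?_j\,(+_j\,-_0)^s\;?_0$$
is valid iff $r=s=c-1$. This is possible iff $c\ge1$, and it leaves $c_j=c-1$ and $c_0=0$.

Thus at each instruction other than "stop" there is exactly one valid continuation along an edge, and it performs the step of $M$. Since prefixes of valid words are valid, the claim follows by induction on the length of the path. (END OF PROOF.)

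## 4 Scattered context-free languages

A language that freely guesses the words of $R$ will usually not be scattered. We therefore make each word begin with a budget $1^n0$, which leaves only finitely many guesses. The difficulty is that a single counter must both enforce the budget and check the guess. It does so by making faulty guesses cheaper than valid ones.

A *weighted automaton* is a nondeterministic finite automaton whose transitions carry natural numbers. The weight of a run is the sum of the weights of its transitions.

**Lemma 4** *For each weighted automaton $\mathcal A$, the language*
$$\{1^n0v : \mathcal A \text{ has an accepting run on } v \text{ of weight at most } n\}$$
*is effectively a linear context-free language and a one-counter language.*

**Proof.** Take a production $X_q\to1^mX_p\,\sigma$ for each transition from $p$ to $q$ with letter $\sigma$ and weight $m$. Add $X_q\to Y$ for initial $q$, add $S\to X_q$ for final $q$, and add $Y\to1Y\mid0$. Then $X_q$ generates the words $1^n0v$ such that $v$ leads from an initial state to $q$ with weight at most $n$.

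A one-counter automaton for the language first counts up to $n$. It then simulates $\mathcal A$, subtracting the weights, and blocks if the counter would become negative. (END OF PROOF.)

**Theorem 5** *Let $x\in\{0,1\}^\omega$ be computable. There is a linear one-counter language of order type*
$$(\zeta+k_0)+(\zeta+k_1)+(\zeta+k_2)+\cdots,\qquad k_i\in\{1,2,3\},$$
*such that deleting all terms equal to 3 from $k_0,k_1,\dots$ leaves $x_0+1,\,x_1+1,\dots$. This language is scattered of rank 2.*

**Proof.** Let $M$ print $x$ on input 0, and let $R$ be given by Proposition 3. For $w\in R$, let $b(w)$ be the bit in the last letter of $w$. Let $d(w)$ be the largest absolute value of a test of $w$, with $d(w)=0$ if there is no test. Then $w$ is valid iff $d(w)=0$. Put
$$\kappa(w)=2|w|-d(w).$$
Since $d(w)\le|w|$, we have $\kappa(w)\ge|w|$.

We use the alphabet $\Delta\cup\{\#,0,1,2,3,4\}$, with any linear order in which the digits have their usual order. The language $Z=0^+1\cup1^+0$ has order type $\omega^*+\omega=\zeta$. Hence, for $m=1,2,3$, the regular language
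$$Z_m=Z\cup\{2,\dots,m+1\}$$
has order type $\zeta+m$, and $Z_1\subseteq Z_2\subseteq Z_3$. Let $L=L'\cup L''$, where
$$\begin{aligned}
L'&=\{1^n0\,w\#\,y : w\in R,\ \kappa(w)\le n,\ y\in Z_3\},\\
L''&=\{1^n0\,w\#\,y : w\in R,\ 2|w|-1\le n,\ y\in Z_{b(w)+1}\}.
\end{aligned}$$

*Claim. $L$ has the form described in Lemma 4.*

The conditions on $w\#y$ other than the inequalities are regular, so we only describe the weights. The letters of $\#y$ have weight 0. For $L''$, the first letter of $w$ has weight 1 and the others have weight 2.

For $L'$, one run gives weight 2 to every letter of $w$. Every other run first chooses a counter $j$ and a sign $e\in\{-1,1\}$. It gives weight $2-e\,c_j(\sigma)\in\{1,2,3\}$ to each letter $\sigma$ of some prefix $u$ of $w$, checks that the next letter is $?_j$, and gives weight 2 to the remaining letters of $w$. The weight of this run is $2|w|-e\,c_j(u)$. So the least weight of an accepting run is $\kappa(w)$. The disjoint union of the two automata proves the claim.

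It remains to compute the order type. Call $h=1^n0w\#$ a *head* if it is a prefix of a word of $L$. No head is a proper prefix of another. Thus $L$ is the ordered sum, over the heads $h$, of the languages $h^{-1}L=\{y:hy\in L\}$.

Every head satisfies $|w|\le n$, so there are finitely many heads for each $n$. Heads with smaller $n$ come first, and there are infinitely many heads. Hence the heads have order type $\omega$.

Consider a head $h=1^n0w\#$. If $\kappa(w)\le n$, then $h^{-1}L=Z_3$, because $L''$ adds nothing to what $L'$ provides. Otherwise $h$ arises only from $L''$, so that
$$2|w|-1\le n<2|w|-d(w).$$
These inequalities hold exactly when $d(w)=0$ and $n=2|w|-1$. In this case $h^{-1}L=Z_{b(w)+1}$.

So the summands of type other than $\zeta+3$ correspond bijectively to the valid words $w_0,w_1,\dots$ of $R$. These words have increasing lengths, so their summands occur in this order. The summand of $w_i$ has type $\zeta+(x_i+1)$. The rank is 2 by Fact 1. (END OF PROOF.)

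**Corollary 6** *For every computable $x\in\{0,1\}^\omega$, the structure $(\mathbb N,<,\{i:x_i=1\})$ is first-order interpretable in the ordering of a scattered linear one-counter language of rank 2. There is such an ordering whose first-order theory is undecidable.*

**Proof.** In the ordering of Theorem 5, the elements without an immediate predecessor are the first elements of the finite blocks $k_i$. The elements without an immediate successor are the last elements of these blocks. For $m=1,2,3$, there is thus a formula $\varphi_m(p)$ saying that $p$ is the first element of a block of size $m$. Take $\varphi_1\vee\varphi_2$ as the domain of the interpretation and $\varphi_2$ as the unary predicate.

Now let $m_0,m_1,\dots$ be a computable enumeration of an undecidable set $K$ of positive integers, and let
$$x=01^{m_0}01^{m_1}0\cdots.$$
Then $m\in K$ iff $01^m0$ is a factor of $x$. This is expressed by a first-order sentence computable from $m$. (END OF PROOF.)

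**Corollary 7** *There is a scattered context-free ordering of rank 2 that is isomorphic neither to the ordering of a deterministic context-free language nor to the frontier of a tree generated by a deterministic recursion scheme of any order, safe or not. Every scattered ordering of smaller rank is the ordering of a regular language.*

**Proof.** The ordering of a deterministic context-free language has a decidable monadic second-order theory, cf. [6, 9]. By [17], so does every tree generated by a deterministic recursion scheme. The leaves of such a tree and their left-to-right order are definable in it. Hence the ordering of Corollary 6 belongs to neither class.

The last statement follows from Fact 1, since $1$, $\omega$ and $\omega^*$ are order types of regular languages, and these order types are closed under finite sums. (END OF PROOF.)

## 5 Indexed languages

For the remaining two results it is convenient to let grammars compute with numbers. Fix a letter $a$. In a *register grammar*, each nonterminal takes a tuple $\mathbf x$ of natural numbers, and the rules have the forms
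$$A(\mathbf x)\to u\,B(\mathbf p(\mathbf x))\qquad\text{and}\qquad A(\mathbf x)\to u.$$
Here $u$ is a product of letters and of factors $a^{x_i}$, and $\mathbf p$ is a tuple of polynomials with coefficients in $\mathbb N$. Derivations start from a fixed nonterminal with fixed arguments.

**Lemma 8** *The language of a register grammar is effectively generated by a safe grammar of order at most 3. If all the polynomials have degree at most 1, then order 2 suffices.*

**Proof.** In the case of degree at most 1, represent $m$ by a term of type $o\to o$ that prints $a^m$ before its argument. The letter $a$ represents 1. Zero and addition are given by
$$\mathrm{Id}\ z\to z,\qquad \mathrm{Comp}\ f\ g\ z\to f\,(g\,z).$$
A factor $a^{x_i}$ is produced by applying $x_i$.

In the general case, represent $m$ by a term of type $(o\to o)\to o\to o$ that iterates its first argument $m$ times. Use the rules
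$$\begin{aligned}
\mathrm{Zero}\ f\ z&\to z, & \mathrm{Add}\ m\ n\ f\ z&\to m\ f\ (n\ f\ z),\\
\mathrm{One}\ f\ z&\to f\ z, & \mathrm{Mul}\ m\ n\ f\ z&\to m\ (n\ f)\ z.
\end{aligned}$$
A factor $a^{x_i}$ is produced by applying $x_i\,a$.

In both cases, write each polynomial as a term in the auxiliary nonterminals and the register variables, and end each terminating rule with $\dashv$. Every auxiliary nonterminal has a single rule, so all copies of an argument have the same value. Hence the language is unchanged.

A term representing a polynomial contains only variables of its own order. The other terms in argument position are variables, letters, terms of order 0, and the term $n\,f$. So the grammar is safe, and it has the stated order. (END OF PROOF.)

For $w\in\Delta^*$, define
$$f(w)=-1+2\sum_{u\,?_j\ \text{a test of}\ w}c_j(u)^2 .$$
Thus $f(w)=-1$ if $w$ is valid, and $f(w)\ge1$ otherwise. The next lemma lets registers keep track of $f$ without subtraction.

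**Lemma 9** *There are tuples $\mathbf x(w)$ of natural numbers, for $w\in\Delta^*$, and maps $T_\sigma$, for $\sigma\in\Delta$, such that*

  i) *each $T_\sigma$ is linear with coefficients in $\mathbb N$, and $\mathbf x(w\sigma)=T_\sigma(\mathbf x(w))$;*

  ii) *$\mathbf x(w)$ has coordinates $\rho=4^{|w|}$ and $\pi=4^{|w|}+f(w)$.*

**Proof.** Let $\mathbf v(w)$ be the integer vector with entries $1$, $f(w)$, and $c_j(w)$, $c_j(w)^2$ for $0\le j\le k$. The letter $\pm_j$ replaces $c_j$ by $c_j\pm1$ and $c_j^2$ by $c_j^2\pm2c_j+1$. The letter $?_j$ replaces $f$ by $f+2c_j^2$. Hence $\mathbf v(w\sigma)$ is obtained from $\mathbf v(w)$ by an integer matrix $(m_{il})$ depending only on $\sigma$, and $\sum_l|m_{il}|\le4$ for each row $i$.

With $t=|w|$, let $\mathbf x(w)$ consist of $4^t$ and all the numbers $4^t+v_i(w)$ and $4^t-v_i(w)$. These are nonnegative when $t=0$. Moreover,
$$4^{t+1}\pm v_i(w\sigma)=\sum_l|m_{il}|\,\bigl(4^t\pm\operatorname{sgn}(m_{il})\,v_l(w)\bigr)+\Bigl(4-\sum_l|m_{il}|\Bigr)4^t .$$
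This defines $T_\sigma$, and nonnegativity follows by induction. (END OF PROOF.)

For a counter machine $M$, let $\tau_n$ be the number of bits printed on input $n$ if this number is finite, and let $\tau_n=\omega^*$ otherwise.

**Theorem 10** *From $M$ one can construct indexed languages of order types $\omega+\tau_0$ and $\sum_{n\ge0}(\omega+\tau_n)$.*

**Proof.** Let $a<b$. Take a complete deterministic automaton for $R$ with initial state $q_0$, and write $q\sigma$ for its transitions. Consider the register rules
$$\begin{aligned}
A_q(\mathbf x)&\to a^\rho\, b\;A_{q\sigma}(T_\sigma\mathbf x) &&(\sigma\in\Delta),\\
A_q(\mathbf x)&\to\varepsilon,\\
A_q(\mathbf x)&\to a^\pi\, b &&(q\text{ final}).
\end{aligned}$$
Let $L_n$ be the language generated from $A_{q_0}(\mathbf x((+_1)^n))$. Fix $n$, and for $t\ge n$ put
$$u_t=a^{4^n}b\,a^{4^{n+1}}b\cdots a^{4^{t-1}}b,$$
so that $u_n=\varepsilon$. Then $L_n$ consists of the words $u_t$ and the words
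$$u_t\,a^{4^t+f(w)}\,b\qquad(w\in(+_1)^nR,\ |w|=t).$$
Say that these words have *stage* $t$. There are finitely many words of each stage, and every word of a later stage begins with $u_t\,a^{4^t}b$.

The word $u_t$, and the words of stage $t$ with $f(w)\ge1$, are smaller than all words of later stages. The only other possible word of stage $t$ is $u_t\,a^{4^t-1}b$. It is present iff $(+_1)^nR$ contains a valid word of length $t$. It is greater than all other words of stage $t$ or later.

Thus the words of the first kind form an initial segment of type $\omega$. They are followed by the words of the second kind, in decreasing order of stage. By Proposition 3, there is one word of the second kind for each bit printed. So $L_n$ has order type $\omega+\tau_n$.

By Lemma 8, $L_0$ is indexed. Adding the rules
$$S(\mathbf x)\to1\,S(T_{+_1}\mathbf x),\qquad S(\mathbf x)\to0\,A_{q_0}(\mathbf x)$$
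and starting from $S(\mathbf x(\varepsilon))$ shows that $\bigcup_n1^n0L_n$ is indexed too. (END OF PROOF.)

**Corollary 11** *Well-orderedness of indexed languages is undecidable. It is $\Sigma^0_2$-hard for scattered languages of rank 1, and $\Pi^0_3$-hard for scattered languages of rank 2. Moreover, no algorithm determines the order type of an indexed language that is known to have type $\omega$ or $\omega+1$.*

**Proof.** The first ordering of Theorem 10 is a well-ordering iff $M$ prints finitely many bits on input 0. The second is a well-ordering iff this holds on every input. Their ranks are 1 and 2 by Fact 1.

Finiteness of a computably enumerable set is $\Sigma^0_2$-complete [18]. Consequently, finiteness of all members of a uniformly computably enumerable sequence of sets is $\Pi^0_3$-complete. Letting $M$ print one bit for each new element enumerated gives the two hardness statements.

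For the last statement, let $M$ simulate a Turing machine and print a single bit if it halts. (END OF PROOF.)

By contrast, the order type of a context-free language of rank at most 1 is computable [12].

## 6 Grammars of order three

The languages of Theorem 10 are always scattered. With multiplication we can also control scatteredness. The grammar below keeps offering a choice between two blocks, but after an invalid guess the two blocks eventually coincide.

**Theorem 12** *From $M$ one can construct a safe grammar of order 3 whose language is well-ordered of rank at most 2 if $M$ prints nothing on input 0, and is not scattered otherwise.*

**Proof.** With the automaton used in Theorem 10, start from $B_{q_0}(\mathbf x(\varepsilon))$ and take the register rules
$$\begin{aligned}
B_q(\mathbf x)&\to1\,B_{q\sigma}(T_\sigma\mathbf x) &&(\sigma\in\Delta),\\
B_q(\mathbf x)&\to0\,C(\pi,\rho,1,0) &&(q\text{ final}),\\
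C(p,r,y,z)&\to\varepsilon,\\
C(p,r,y,z)&\to a^y\,b\;C(p,\ r+1,\ yp+zr,\ yr+zp),\\
C(p,r,y,z)&\to a^z\,b\;C(p,\ r+1,\ yp+zr,\ yr+zp).
\end{aligned}$$
By Lemma 8, the generated language $L$ has a safe grammar of order 3. We have
$$L=\bigcup_{w\in R}1^{|w|}0\,K_w,$$
where $K_w$ is generated from $C(4^{|w|}+f(w),\,4^{|w|},\,1,\,0)$.

The two recursive rules for $C$ update the registers in the same way. So the values $p_s,r_s,y_s,z_s$ after $s$ steps depend only on $w$ and $s$, and
$$K_w=\bigl\{e_0e_1\cdots e_{t-1} : t\ge0,\ e_s\in\{a^{y_s}b,\ a^{z_s}b\}\bigr\}.$$
We have $p_s-r_s=f(w)-s$ and $y_{s+1}-z_{s+1}=(y_s-z_s)(p_s-r_s)$. Hence
$$y_s-z_s=\prod_{i=0}^{s-1}\bigl(f(w)-i\bigr). \tag{1}$$

Suppose first that $w$ is not valid, so that $f(w)\ge1$. By (1), $y_s=z_s$ for all $s>f(w)$. Then $K_w$ is a finite union of chains in the prefix order, and each such chain is well-ordered of rank at most 1.

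If $M$ prints nothing on input 0, then no word of $R$ is valid. For each $n$, the union of the $K_w$ with $|w|=n$ is then well-ordered of rank at most 1, by Fact 2. As $L$ is the $\omega$-indexed sum of these unions, it is well-ordered of rank at most 2.

If $M$ prints a bit, then some $w\in R$ is valid, and $f(w)=-1$. By (1), $y_s\ne z_s$ for every $s$. The two choices for $e_s$ are therefore distinct, and neither is a prefix of the other. Map a binary word to the word of $K_w$ that takes the smaller choice at each 0 and the larger choice at each 1. This embeds $(\{0,1\}^*,<_{\mathrm{lex}})$ into $K_w$. Since $\{00,11\}^*01$ is dense, $L$ is not scattered. (END OF PROOF.)

**Corollary 13** *It is undecidable whether a safe grammar of order 3 generates a scattered language.*

**Proof.** It is undecidable whether a counter machine prints a bit on input 0. (END OF PROOF.)

## 7 Conclusion

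Nondeterminism adds no context-free ordinals [9], but by Corollary 7 it does add scattered context-free orderings. It does so at the least possible rank, with a linear grammar, and the new orderings escape every level of the deterministic hierarchy. One order higher, well-orderedness becomes undecidable. Two orders higher, so does scatteredness.

We leave two questions open. First, is scatteredness decidable for indexed languages? Our proof of Corollary 13 multiplies registers, and Lemma 8 provides this only at order 3. Second, the grammar of Theorem 5 is ambiguous. Does every scattered ordering generated by an unambiguous context-free grammar have a decidable monadic theory?

All the scattered languages constructed here have rank at most 2. Our results therefore do not decide the conjecture of [9] on the ranks and ordinals of higher-order grammars.
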